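\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Subbundles of general symplectic and orthogonal bundles]
 {Subbundles of general symplectic\\ and orthogonal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14D20, 14N10}
\keywords{Quot scheme, Segre invariant, symplectic bundle, orthogonal bundle, transversality}
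\begin{abstract}
 We prove that the Quot schemes of a general symplectic or orthogonal bundle on a
 curve of genus at least two are reduced and have the expected dimension.
 This extends to such bundles the theorem of Hirschowitz on Segre invariants and
 Holla's count of maximal subbundles.
\end{abstract}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle
$K$, let $W$ be a vector bundle of rank $n$ on $C$, and fix $0<r<n$.
The subsheaves $F\subset W$ of rank $r$ and degree $d$ form a projective scheme
$\Quot_{r,d}(W)$ with tangent spaces $\Hom(F,W/F)$ and obstruction spaces
$\Ext^1(F,W/F)$. Its \emph{expected dimension} is
\[
   \chi_d\ :=\ r\deg W-nd-r(n-r)(g-1)\,.
\]
Every component has dimension at least $\chi_d$, and the scheme is a local complete
intersection where equality holds~\cite[Proposition~2.2.8]{HL}.
For a general bundle the expectation is correct (see also~\cite{La,RT}).

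\begin{proposition}[Hirschowitz~\cite{Hi}]\label{P:Hi}
 If $\chi_d\geq0$, then $\Quot_{r,d}(W)$ is non-empty for every $W$.
 If $W$ is general, then this scheme has dimension $\chi_d$ when $\chi_d\geq 0$ and is
 empty otherwise.
\end{proposition}

When $\chi_d=0$, a general bundle thus has finitely many subbundles of rank $r$ and
degree $d$, its \emph{maximal subbundles}. Holla~\cite{Ho} computed their number, which
is $n^g$ for $r=1$.

A bundle that carries a bilinear form is far from general.
Fix a line bundle $L$. We call $W$ \emph{symplectic} if it is given a non-degenerate
alternating form $\langle\,,\,\rangle\colon W\otimes W\to L$, and \emph{orthogonal} if it
is given a non-degenerate symmetric one and $n\geq3$.
Such bundles have roughly half as many moduli as vector bundles of the same rank, so
Proposition~\ref{P:Hi} does not say how many subbundles they have.

Their \emph{isotropic} subbundles have been studied closely.
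Holla and Narasimhan~\cite{HN} bounded the degrees of parabolic reductions of principal
bundles, Choe and Hitching~\cite{CH} found the sharp bounds for Lagrangian subbundles,
and Cheong, Choe, and Hitching~\cite{CCH} counted maximal Lagrangian subbundles.
We know of no corresponding result for arbitrary subbundles.
The nearest one concerns subspaces of a vector space.
Belkale and Kumar~\cite{BK} proved that general isotropic flags for a symplectic or an
odd orthogonal form define Schubert varieties that meet properly in an ordinary
Grassmannian. We follow them in sorting subobjects by the radical of the restricted form.

Let $\calM$ be the moduli stack of symplectic bundles, or of orthogonal bundles, with
given $n$ and $L$. A \emph{general} bundle is one in a dense open substack of $\calM$,
which may depend on $r$ and $d$. Every component of $\calM$ is allowed, and $C$ is
arbitrary.

\begin{theorem}\label{Th:general}
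 Let $W$ be a general symplectic or orthogonal bundle.
 If $\chi_d<0$, then $\Quot_{r,d}(W)$ is empty.
 If $\chi_d\geq0$, then it is a non-empty reduced local complete intersection of pure
 dimension $\chi_d$ in which the subbundles are dense.
 If $\chi_d=0$, then it has as many points as the Quot scheme of a general vector bundle
 of the same rank and degree.
\end{theorem}

In particular, the Segre invariant $\min_F(r\deg W-n\deg F)$ is the least integer that is
at least $r(n-r)(g-1)$ and is congruent to $r\deg W$ modulo $n$, and Holla's formula
counts the maximal subbundles of $W$ when $\chi_d=0$.
Orthogonal bundles of even rank are no exception.

We deduce this from a statement that also applies to special bundles.
Write $\mu$ for slope. If $U\neq0$ is an isotropic subbundle of $W$, then
$W/U^\perp\simeq U^*\otimes L$, and we call
\[
   \nu(U)\ :=\ \mu(W/U^\perp)-\mu(U)\ =\ \deg L-2\mu(U)
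\]
its \emph{gap}.
Let $\calM^\circ\subset\calM$ consist of the bundles in which every non-zero isotropic
subbundle has gap at least $g-1$.
Let $\calS_d$ be the stack of pairs $(W,F)$, where $W\in\calM^\circ$ and $F\subset W$ is
a subbundle of rank $r$ and degree $d$, isotropic or not.

\begin{theorem}\label{Th:pairs}
 The substack $\calM^\circ$ is open and dense in $\calM$.
 The stack $\calS_d$ is either empty or generically smooth of pure dimension
 $\dim\calM+\chi_d$.
 In particular, when $\chi_d<0$ the bundles having a subbundle of rank $r$ and degree $d$
 have codimension at least $-\chi_d$ in $\calM^\circ$.
\end{theorem}

The proof locates the obstructions in the radical of $F$ and removes them by moving that
radical. For this we need a variant of Hirschowitz's lemma on tensor products~\cite{Hi}.
A statement of this kind is used in~\cite{CH}; we include a proof.
Let $\Bun_{u,e}$ be the stack of vector bundles of rank $u$ and degree $e$, which is
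smooth and irreducible.

\begin{proposition}\label{P:square}
 If $\deg L-2e/u\geq g-1$, then $H^1(U^*\otimes U^*\otimes L)=0$ for general
 $U\in\Bun_{u,e}$.
\end{proposition}

Set $E:=U^*$ and $k:=g-1-\deg L$, so that the hypothesis reads $2\deg E\geq uk$.
By semicontinuity, one example in each degree suffices.
If $E\subset E'$ have the same rank, then $H^1(E\otimes E\otimes L)$ surjects onto
$H^1(E'\otimes E'\otimes L)$. We may therefore assume that $\deg E=\lceil uk/2\rceil$.
Recall that on a curve of genus $h$, a general line bundle of degree at least $h-1$ has
no $H^1$.

When $k$ is even, take $E$ to be a sum of $u$ general line bundles of degree $k/2$.
Then $E\otimes E\otimes L$ is a sum of line bundles of degree $g-1$, each of them general.

When $k$ is odd, let $\pi\colon D\to C$ be a connected \'etale double cover with
involution $\sigma$. Then $D$ has genus $2g-1$, and $\pi_*\calO_D=\calO_C\oplus\eta$ for
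a line bundle $\eta$ of degree zero.
Take $E$ to be the sum of $\lfloor u/2\rfloor$ bundles $\pi_*B_i$, with $B_i$ general line
bundles of degree $k$ on $D$, together with one general line bundle $A$ of degree
$(k+1)/2$ on $C$ if $u$ is odd.
Since
\[
   \pi_*B_i\otimes\pi_*B_j\ \simeq\
   \pi_*(B_i\otimes B_j)\,\oplus\,\pi_*(B_i\otimes\sigma^*B_j)\,,
\]
each summand of $E\otimes E\otimes L$ is either the line bundle $A^2\otimes L$ of degree
$g$, or the direct image of one of
\[
   B_i\otimes B_j\otimes\pi^*L\,,\qquad
   B_i\otimes\sigma^*B_j\otimes\pi^*L\,,\qquad
   B_i\otimes\pi^*(A\otimes L)\,.
\]
These have degrees $2g-2$, $2g-2$, and $2g-1$.
Each of these line bundles is general of its degree, with the exception of
$B_i\otimes\sigma^*B_i\otimes\pi^*L=\pi^*(\Nm B_i\otimes L)$.
The direct image of that one is the sum of $\Nm B_i\otimes L$ and
$\Nm B_i\otimes L\otimes\eta$, and both are general of degree $g-1$ because the norm map
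is surjective. Thus no summand has $H^1$, which proves Proposition~\ref{P:square}.

We next recall the deformation theory of isotropic subbundles.
Let $\ad W\subset\sEnd\,W$ be the bundle of skew-adjoint endomorphisms.
The stack $\calM$ is smooth, and the first-order deformations of $W$ in $\calM$ are given
by $H^1(\ad W)$.
Let $\calP$ be the stack of pairs $(W,U)$, where $W\in\calM$ and $U$ is an isotropic
subbundle of rank $u>0$ and degree $e$.
It is also smooth, with first-order deformations $H^1(\ad_UW)$, where
$\ad_UW\subset\ad W$ is the subbundle preserving $U$.
The quotient $N:=\ad W/\ad_UW$ lies in an exact sequence
\begin{equation}\label{Eq:normal}
   0\ \longrightarrow\ \sHom(U,U^\perp/U)\ \longrightarrow\ N\ \longrightarrow\
   M\ \longrightarrow\ 0\,.
\end{equation}
Here $M=S^2U^*\otimes L$ in the symplectic case and $M=\wedge^2U^*\otimes L$ in the
orthogonal case.

The bundle $U^\perp/U$ inherits a non-degenerate $L$-valued form.
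Let $\calM'$ be the stack of bundles of rank $n-2u$ with such a form, of the same
symmetry as that on $W$; it is a point when $n=2u$.
The map of bundles $\ad_UW\to\sEnd\,U\oplus\ad(U^\perp/U)$ is surjective, so it is
surjective on $H^1$. Hence the morphism
\begin{equation}\label{Eq:levi}
   \calP\ \longrightarrow\ \Bun_{u,e}\times\calM'\,,\qquad
   (W,U)\ \longmapsto\ (U,\,U^\perp/U)
\end{equation}
is smooth.

We now prove Theorem~\ref{Th:pairs}, beginning with its first assertion.
Saturating an isotropic subsheaf does not increase its gap.
The isotropic subsheaves of given rank and degree form a proper scheme, and on a
quasi-compact part of $\calM$ only finitely many degrees occur with gap less than $g-1$.
Thus $\calM^\circ$ is open.

Suppose that $\calP$ dominates a component of $\calM$.
By generic smoothness, at some point $(W,U)$ the map $H^1(\ad_UW)\to H^1(\ad W)$ is
surjective, and so $H^1(N)=0$. By~\eqref{Eq:normal}, $H^1(M)=0$.
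If $M\neq0$, then its slope is $\nu(U)$, and Riemann--Roch gives $\nu(U)\geq g-1$.
If $M=0$, then $W$ is orthogonal and $u=1$.
In that case $N=\sHom(U,U^\perp/U)$ has rank $n-2>0$ and slope $\nu(U)/2$, and so
$\nu(U)\geq2(g-1)$.
Bundles having an isotropic subbundle of gap less than $g-1$ therefore fill no component
of $\calM$, and $\calM^\circ$ is dense.

For the second assertion, call a point $(W,F)$ of $\calS_d$ \emph{transverse} if the
natural map
\[
   \alpha\ \colon\ H^1(\ad W)\ \longrightarrow\ H^1(\sHom(F,W/F))
\]
is surjective. This is an open condition.
The stack of all vector bundles with a subbundle of rank $r$ and degree $d$ is smooth.
It maps to $\Bun_{n,\deg W}$, its dimension exceeds that of $\Bun_{n,\deg W}$ by $\chi_d$,
and the cokernel of the differential of this map is $H^1(\sHom(F,W/F))$.
As $\calS_d$ is the pullback of this stack to $\calM^\circ$, it is smooth of dimension
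$\dim\calM+\chi_d$ at every transverse point.
It remains to show that the transverse points are dense.

Let $(W,F)\in\calS_d$, and let $U:=F\cap F^\perp$ be the \emph{radical} of $F$.
It is the kernel of the map $F\to F^*\otimes L$, and so it is an isotropic subbundle of $W$.
We claim that
\begin{equation}\label{Eq:criterion}
   H^1(U^*\otimes U^*\otimes L)=0\quad\Longrightarrow\quad
   (W,F)\ \text{is transverse}.
\end{equation}
By Serre duality, the dual of the cokernel of $\alpha$ consists of the maps
$\varphi\colon W\to W\otimes K$ that vanish on $F$, take values in $F\otimes K$, and are
orthogonal to $\ad W$ under the trace pairing.
The last condition says that $\varphi$ is self-adjoint.
For local sections $w$ of $W$ and $f$ of $F$, we then have
$\langle\varphi w,f\rangle=\langle w,\varphi f\rangle=0$.
Thus $\varphi$ takes values in $F^\perp\otimes K$, and hence in $U\otimes K$.
It follows that $\langle\varphi v,w\rangle=\langle v,\varphi w\rangle=0$ for $v$ in
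$U^\perp$, so that $\varphi$ vanishes on $U^\perp$.
Therefore $\varphi$ lies in
\[
   \Hom(W/U^\perp,\,U\otimes K)\ =\ H^0(U\otimes U\otimes L^{-1}\otimes K)
   \ =\ H^1(U^*\otimes U^*\otimes L)^*,
\]
which proves~\eqref{Eq:criterion}.
In particular, $(W,F)$ is transverse when $U=0$.

Suppose now that $U$ has rank $u>0$ and degree $e$, and let $\Omega\subset\calS_d$ be an
open neighborhood of $(W,F)$.
Set $W':=U^\perp/U$ and $F':=F/U$. Then $F'\subset W'$ is a subbundle with radical zero.
Let $\calT$ be the base change of~\eqref{Eq:levi} to $\Bun_{u,e}\times\{W'\}$.
A point $t$ of $\calT$ is a pair $(W_t,U_t)\in\calP$ together with an isometry
$U_t^\perp/U_t\simeq W'$.
Let $F_t\subset U_t^\perp$ be the preimage of $F'$.
These subbundles form a family over $\calT$, they have rank $r$ and degree $d$, and the
radical of $F_t$ is $U_t$.

The points $t$ with $(W_t,F_t)\in\Omega$ form an open substack of $\calT$, which is
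non-empty as it contains $(W,U)$.
Since $\calT$ is smooth over $\Bun_{u,e}$, the image of this substack in $\Bun_{u,e}$ is
open and non-empty.
We have $\nu(U)\geq g-1$ because $W\in\calM^\circ$.
By Proposition~\ref{P:square}, there is then a point $t$ with $(W_t,F_t)\in\Omega$ and
$H^1(U_t^*\otimes U_t^*\otimes L)=0$.
By~\eqref{Eq:criterion}, the pair $(W_t,F_t)$ is transverse.
This completes the proof of Theorem~\ref{Th:pairs}.

To obtain Theorem~\ref{Th:general}, we work over an irreducible quasi-compact open
substack of $\calM^\circ$.
There, only finitely many $\calS_{d'}$ with $d'\geq d$ are non-empty, and each is of
finite type. Let $W$ be general.
By Theorem~\ref{Th:pairs} and its proof, the subbundles of $W$ of rank $r$ and degree $d'$
form a scheme of dimension at most $\chi_{d'}$, and those that are not transverse form one
of dimension less than $\chi_{d'}$. (A negative bound means that the scheme is empty.)
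By generic smoothness, $\calS_{d'}$ is smooth over $\calM$ at every transverse point
$(W,F)$ above $W$.
Thus $F$ extends to every first-order deformation of $W$ in $\calM$, which says that
$\alpha=0$. As $\alpha$ is also surjective, $H^1(\sHom(F,W/F))=0$.

A bundle of rank $r$ has an $rs$-dimensional family of subsheaves of colength $s$.
The points of $\Quot_{r,d}(W)$ whose saturation has degree $d+s$ therefore have dimension
at most
\[
    \chi_{d+s}+rs\ =\ \chi_d-(n-r)s\,.
\]
Hence $\Quot_{r,d}(W)$ is empty when $\chi_d<0$.
When $\chi_d\geq0$, it is non-empty by Proposition~\ref{P:Hi}, and outside a subset of
dimension less than $\chi_d$ it consists of unobstructed subbundles.
Since no component has dimension less than $\chi_d$, these subbundles are dense.
Thus the scheme is generically smooth of pure dimension $\chi_d$.
It is then a local complete intersection, and so it is reduced.

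When $\chi_d=0$, both $\Hom(F,W/F)$ and $\Ext^1(F,W/F)$ vanish at every point.
The relative Quot scheme over $\Bun_{n,\deg W}$ is proper, and it is \'etale along the
fiber over $W$, so it is a finite \'etale cover of a neighborhood of $W$.
That neighborhood contains general vector bundles, which gives the last assertion of
Theorem~\ref{Th:general}.

The isogenies between classical groups of small rank turn this into statements about
ordinary vector bundles.
Let $E$ and $E'$ have rank two and let $V$ have rank four.
Then $S^2E$, $E\otimes E'$, and $\wedge^2V$ are orthogonal bundles.
If the determinants are fixed, each of these constructions is an isomorphism on
first-order deformations, and so it takes general bundles to general bundles.
Theorem~\ref{Th:general} therefore describes the Quot schemes of $S^2E$, $E\otimes E'$,
and $\wedge^2V$ when $E$, $E'$, and $V$ are general.

The restriction to $\calM^\circ$ in Theorem~\ref{Th:pairs} is needed.
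Let $W$ be symplectic of rank $2u$ with $u\geq2$, and consider Lagrangian subbundles of
gap $\nu<g-1$.
By~\eqref{Eq:normal}, the stack $\calP$ has dimension
$\dim\calM+\binom{u+1}{2}(\nu-g+1)$.
This exceeds $\dim\calM+u^2(\nu-g+1)$, the expected dimension for subbundles of this rank
and degree.

Theorem~\ref{Th:general} also does not extend from subbundles to flags of subbundles.
Take $g=5$ and let $W$ be a general symplectic bundle of rank four with $L=\calO_C$.
It has $4^5$ line subbundles $U$ of degree $-3$, and each gives a flag
$U\subset U^\perp$ of subbundles of ranks one and three, both of degree $-3$.
The expected dimension of the space of such flags is
\[
   \chi(U,\,U^\perp/U)+\chi(U^\perp/U,\,W/U^\perp)+\chi(U,\,W/U^\perp)
   \ =\ -2-2+2\ =\ -2\,,
\]
where $\chi(A,B):=\chi(A^*\otimes B)$.
A general vector bundle of rank four and degree zero on this curve has no such flag.

\begin{thebibliography}{99}

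\bibitem{BK}
P.~Belkale and S.~Kumar,
\emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups},
J. Algebraic Geom. \textbf{19} (2010), 199--242.

\bibitem{CCH}
D.~Cheong, I.~Choe, and G.~H. Hitching,
\emph{Counting maximal Lagrangian subbundles over an algebraic curve},
J. Geom. Phys. \textbf{167} (2021), 104288.

\bibitem{CH}
I.~Choe and G.~H. Hitching,
\emph{A stratification on the moduli spaces of symplectic and orthogonal bundles over a
curve}, Internat. J. Math. \textbf{25} (2014), 1450047.

\bibitem{Hi}
A.~Hirschowitz,
\emph{Probl\`emes de Brill--Noether en rang sup\'erieur},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 153--156.

\bibitem{Ho}
Y.~I. Holla,
\emph{Counting maximal subbundles via Gromov--Witten invariants},
Math. Ann. \textbf{328} (2004), 121--133.

\bibitem{HN}
Y.~I. Holla and M.~S. Narasimhan,
\emph{A generalisation of Nagata's theorem on ruled surfaces},
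Compositio Math. \textbf{127} (2001), 321--332.

\bibitem{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves},
second ed., Cambridge University Press, 2010.

\bibitem{La}
G.~Laumon,
\emph{Un analogue global du c\^one nilpotent},
Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem{RT}
B.~Russo and M.~Teixidor i Bigas,
\emph{On a conjecture of Lange},
J. Algebraic Geom. \textbf{8} (1999), 483--496.

\end{thebibliography}

\end{document}
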